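\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dW}{d_{\mathrm{W}_2}}

\begin{document}

\title{\Large\bf A short proof of the 2-Wasserstein bound\\ on the second Wiener chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arras, Azmoodeh, Poly and Swan bounded the 2-Wasserstein distance between a weighted sum of i.i.d.\ random variables and a finite sum of the same kind by a polynomial discrepancy and finitely many differences of cumulants. We prove their theorem in two short steps. The Cauchy--Schwarz inequality produces one weight near each weight of the target, and the normalization of the variance then controls all the other weights. Unlike the earlier proofs, ours does not determine how many weights cluster at each point. Its constants are explicit and do not depend on the arithmetic of the target.
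\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

On a fixed Wiener chaos, convergence to the normal law is decided by the second and fourth cumulants \cite{NuPe}, and Stein's method turns this criterion into a rate \cite{NP09,NPbook}. A natural next class of targets consists of the finite sums
\begin{equation}\label{eq:chaos}
F_\infty=\sum_{i=1}^q \lambda_i\,(N_i^2-1),
\end{equation}
where the $N_i$ are independent standard Gaussians and the $\lambda_i$ are non-zero and distinct. Nourdin and Poly \cite{NPo} showed that, within the second chaos, finitely many cumulants still decide convergence to \eqref{eq:chaos}. Azmoodeh, Peccati and Poly \cite{APP} restated the criterion through Malliavin operators. For variance-gamma targets, rates were obtained by Eichelsbacher and Th\"ale \cite{ET}. See \cite[Section 6]{APY} for a survey.

A rate for every target \eqref{eq:chaos} was found by Arras, Azmoodeh, Poly and Swan \cite[Theorem 3.1]{AAPS16}. Their theorem applies to general weighted sums $F=\sum_k x_kW_k$ and $F_\infty=\sum_{i=1}^q a_iW_i$ of i.i.d.\ variables, normalized to have variance one. It gives
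\begin{equation}\label{eq:intro}
\dW(F,F_\infty)\le C\Big(\sqrt{\Delta(F)}+\sum_{r=2}^{q+1}|\kappa_r(F)-\kappa_r(F_\infty)|\Big),
\end{equation}
where $\kappa_r$ is the $r$th cumulant and $\Delta(F)=\sum_k x_k^2\prod_i(x_k-a_i)^2$. It also states that the cumulant terms may be dropped once the right-hand side is below a threshold.

The same authors later found a much shorter proof \cite[Theorems 2.1--2.4]{AAPS19}, which is the simplest one we know of. It has three stages.
\begin{enumerate}[A.]
\item Each $x_k$ is rounded to one of $0,a_1,\dots,a_q$. Let $m_i$ be the number of weights rounded to $a_i$.
\item The possible values of $\sum_i m_ia_i^2$ form a discrete set. This gap forces $\sum_i m_ia_i^2=1$ when $\Delta(F)$ is small.
\item The power sums of the rounded sequence are compared with the cumulants. A Vandermonde system and a second gap, over an integer lattice, then give $m_1=\dots=m_q=1$.
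\end{enumerate}
The original proof in \cite{AAPS16} reaches the same multiplicities by sorting the weights and running a maximality argument. In \cite{NPo}, too, multiplicities are identified through a Vandermonde system.

\subsection{Purpose of this paper}

We prove \cite[Theorem 3.1]{AAPS16} in full without stages A, B and C. The point is that the multiplicities need not be computed. It is enough to find \emph{one} weight near each $a_i$, because these $q$ weights already account for almost all of the variance. The existence of such a weight follows from one application of the Cauchy--Schwarz inequality.

Two elementary facts are shared with \cite{AAPS16,AAPS19}: a coupling of the two sums, and a lower bound for a polynomial with simple roots. Both are proved in Lemma~\ref{lem:basic}.

\subsection{Overview of the results}

Section~\ref{sec:main} states the bound, as Theorem~\ref{thm:main}, with explicit constants. It also states the companion result \cite[Theorem 3.2]{AAPS16} for rationally independent $a_i^2$, as Theorem~\ref{thm:rational}. We include the latter for completeness and prove it by the argument of \cite{AAPS19}. Section~\ref{sec:idea} explains the new argument, Section~\ref{sec:appl} specializes it to the second chaos, and Section~\ref{sec:proof} contains the proofs. The Stein characterizations in \cite[Section 2]{AAPS16} are independent of these bounds and are not treated here.

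\section{Bypassing the multiplicities}

\begin{definition}
The 2-Wasserstein distance $\dW(F,G)$ between square integrable random variables is the infimum of $\E[(X-Y)^2]^{1/2}$ over all pairs $(X,Y)$ such that $X$ has the law of $F$ and $Y$ has the law of $G$.
\end{definition}

\subsection{Main result}\label{sec:main}

Fix $q\ge2$. Let $(W_k)_{k\ge1}$ be i.i.d., with mean $0$, variance $1$ and $\E|W_1|^{q+1}<\infty$, and assume that
\[
\kappa_*:=\min_{2\le r\le q+1}|\kappa_r(W_1)|>0 .
\]
Let $a_1,\dots,a_q$ be distinct non-zero real numbers, let $x=(x_k)_{k\ge1}$ be a real sequence, and put
\begin{equation}\label{eq:setting}
F=\sum_{k\ge1}x_kW_k,\qquad F_\infty=\sum_{i=1}^q a_iW_i,\qquad\text{where}\quad \sum_{k\ge1}x_k^2=\sum_{i=1}^q a_i^2=1 .
\end{equation}
In \cite{AAPS16} these weights are written $\alpha_{n,k}$ and $\alpha_{\infty,i}$, and $W_1$ has moments of all orders. We write $\|\cdot\|$ for the norm of $\ell^2$.

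Cumulants are homogeneous and additive over independent sums. The series for $F$ converges in $L^{q+1}$, by the Marcinkiewicz--Zygmund inequality. Hence
\begin{equation}\label{eq:cum}
\kappa_r(F)=\kappa_r(W_1)\sum_{k\ge1}x_k^r,\qquad \kappa_r(F_\infty)=\kappa_r(W_1)\sum_{i=1}^q a_i^r\qquad(2\le r\le q+1).
\end{equation}
The two quantities that enter the bound are
\[
\Delta(F)=\sum_{k\ge1}P(x_k)^2,\qquad K(F)=\sum_{r=2}^{q+1}|\kappa_r(F)-\kappa_r(F_\infty)|,
\]
where $P(t)=t\prod_{i=1}^q(t-a_i)$. The first is finite because $|P(t)|\le 2^q|t|$ on $[-1,1]$.

Let $Z=\{0,a_1,\dots,a_q\}$ be the set of roots of $P$, and let $2\delta$ be the smallest distance between two points of $Z$. Note that $0<\delta\le1/2$. Set
\begin{equation}\label{eq:const}
\varepsilon=\frac{\delta^2}{2\sqrt q},\qquad B=\frac{2^{q-1}}{\kappa_*},\qquad U=\frac{(2\delta)^{q+1}}{\varepsilon^{-1}+B}.
\end{equation}
These constants do not depend on $x$.

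\begin{thm}\label{thm:main}
With $C=\max(\delta^{-q},2/U)$, every $F$ as in \eqref{eq:setting} satisfies
\begin{equation}\label{eq:global}
\dW(F,F_\infty)\le C\big(\sqrt{\Delta(F)}+K(F)\big).
\end{equation}
Moreover, if $\sqrt{\Delta(F)}+K(F)\le U$, then
\begin{equation}\label{eq:local}
\dW(F,F_\infty)\le \delta^{-q}\sqrt{\Delta(F)} .
\end{equation}
In particular, a sequence $(F_n)$ of the form \eqref{eq:setting} with $\Delta(F_n)\to0$ and $K(F_n)\to0$ converges in law to $F_\infty$, and $\dW(F_n,F_\infty)=O(\sqrt{\Delta(F_n)})$.
\end{thm}

\begin{thm}\label{thm:rational}
If $a_1^2,\dots,a_q^2$ are linearly independent over $\mathbb{Q}$, then there is a constant $C'$, depending only on $a_1,\dots,a_q$, such that $\dW(F,F_\infty)\le C'\sqrt{\Delta(F)}$ for every $F$ as in \eqref{eq:setting}.
\end{thm}

\begin{rem}
The constants of Theorem~\ref{thm:main} depend only on $q$, $\delta$ and $\kappa_*$. Those produced by the proofs in \cite{AAPS16,AAPS19} also depend on how closely a sum $\sum_i m_ia_i^2$, with non-negative integers $m_i$, can approach $1$ without being equal to it. Example~\ref{ex:gap} shows the difference.
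\end{rem}

\subsection{Idea behind the proof}\label{sec:idea}

\begin{itemize}
\item Step 1: The polynomial $T(t)=tP(t)/(t-a_i)$ contains only the powers $t^2,\dots,t^{q+1}$. The cumulants therefore tell us that $\sum_kT(x_k)$ is close to $\sum_jT(a_j)=T(a_i)\ne0$. But $\sum_k|x_kP(x_k)|\le\sqrt{\Delta(F)}$ is small, so one of the denominators $x_k-a_i$ must be small.
\item Step 2: The $q$ weights found in this way leave little variance for the others. So $x$ is close to a rearrangement of $(a_1,\dots,a_q,0,0,\dots)$. Near such a sequence, $\Delta(F)$ dominates the squared distance to it, because the roots of $P$ are simple.
\end{itemize}

The devices in Step 1 are classical. Testing against a polynomial that vanishes at all atoms but one is standard in moment problems; see \cite{WY} for related uses. Up to a factor, the coefficients of $T$ form a row of the inverse of the Vandermonde matrix of \cite{AAPS16}. The gain comes from evaluating $T$ at the unrounded weights and using its factorization. The resulting estimate is a form of the residual bound, which locates an eigenvalue of a symmetric matrix from an approximate eigenvector \cite[Chapter 4]{Parlett}. None of these references is needed for the proof.

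\subsection{Applications: second Wiener chaos}\label{sec:appl}

Every element of the second Wiener chaos has the law of $\sum_k\mu_k(N_k^2-1)$ for some $(\mu_k)\in\ell^2$; see \cite[Section 2.7.4]{NPbook}. When its variance is one, this is \eqref{eq:setting} with $W_k=(N_k^2-1)/\sqrt2$ and $x_k=\sqrt2\,\mu_k$. Here $\kappa_r(W_1)=2^{r/2-1}(r-1)!$ for $r\ge2$, so $\kappa_*=1$. Expanding $P^2$ writes $\Delta(F)$ as a linear combination of $\kappa_2(F),\dots,\kappa_{2q+2}(F)$. We recover \cite[Corollary 3.1]{AAPS16}.

\begin{cor}
Let $F$ belong to the second Wiener chaos, let $F_\infty$ be as in \eqref{eq:chaos}, and suppose that both have variance one. Then Theorems~\ref{thm:main} and~\ref{thm:rational} apply with $a_i=\sqrt2\,\lambda_i$ and $\kappa_*=1$.
\end{cor}

\begin{ex}
The product $N_1N_2$ corresponds to $q=2$ and $a_1=-a_2=1/\sqrt2$. Then $\delta^{-2}=8$ and $1/U=64+4\sqrt2<70$. For $F$ of variance one in the second chaos,
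\[
\dW(F,N_1N_2)\le140\big(\sqrt{\Delta(F)}+|\kappa_3(F)|\big),\qquad
\Delta(F)=\frac{\kappa_6(F)}{480}-\frac{\kappa_4(F)}{12}+\frac14 .
\]
The bound improves to $8\sqrt{\Delta(F)}$ when $\sqrt{\Delta(F)}+|\kappa_3(F)|\le1/70$.
\end{ex}

\begin{ex}\label{ex:gap}
We perturb \cite[Example 3.1]{AAPS16}. Let $q=2$, $a_1=\sqrt{1/2+s}$ and $a_2=-\sqrt{1/2-s}$, with $0<s<1/4$. Since $\delta\ge1/4$, the constant $C$ in Theorem~\ref{thm:main} stays bounded as $s\to0$, although the gap $2a_1^2-1=2s$ closes.

No such uniformity is possible in Theorem~\ref{thm:rational}, which applies when $s$ is irrational. Indeed, $F=(W_1+W_2)/\sqrt2$ has $\Delta(F)\le s^2$. On the other hand, $\dW(F,F_\infty)$ tends to $\dW(F,(W_1-W_2)/\sqrt2)$, which is positive because the third cumulants differ. Thus $C'$ is at least of order $1/s$.
\end{ex}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:rational}}\label{sec:proof}

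Write $\Delta=\Delta(F)$ and $K=K(F)$. Call a sequence $y$ a \emph{copy of the target} if $y_{k_i}=a_i$ for some distinct indices $k_1,\dots,k_q$, and $y_k=0$ for all other $k$.

\begin{lem}\label{lem:basic}
\begin{enumerate}[(i)]
\item If $y$ is a copy of the target, then $\dW(F,F_\infty)\le\|x-y\|\le2$.
\item If $z$ is a point of $Z$ nearest to $t\in\R$, then $|t-z|\le\delta^{-q}|P(t)|$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The sum $G=\sum_ky_kW_k$ has the law of $F_\infty$, and $\E[(F-G)^2]=\|x-y\|^2$. Both $x$ and $y$ are unit vectors.

(ii) Each of the other $q$ roots $w$ satisfies $2\delta\le|w-t|+|t-z|\le2|t-w|$. Hence $|P(t)|\ge\delta^q|t-z|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\sqrt\Delta+K>U$, then \eqref{eq:global} follows from $\dW(F,F_\infty)\le2$. So we assume that $\sqrt\Delta+K\le U$ and prove \eqref{eq:local}, which implies the remaining claims.

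\medskip
\noindent\textbf{Step 1}: (Each $a_i$ is within $\varepsilon$ of some $x_k$) Fix $i$ and let
\[
T(t)=t^2\prod_{j\ne i}(t-a_j)=\sum_{r=2}^{q+1}c_rt^r .
\]
Then $|c_r|\le2^{q-1}$, since all $|a_j|\le1$. Also $|T(a_i)|\ge(2\delta)^{q+1}$, and $T(a_j)=0$ for $j\ne i$. By \eqref{eq:cum},
\[
\Big|\sum_{k\ge1}T(x_k)-T(a_i)\Big|=\Big|\sum_{r=2}^{q+1}c_r\,\frac{\kappa_r(F)-\kappa_r(F_\infty)}{\kappa_r(W_1)}\Big|\le BK .
\]
Suppose that $|x_k-a_i|>\varepsilon$ for every $k$. The Cauchy--Schwarz inequality and $\|x\|=1$ give
\[
\sum_{k\ge1}|T(x_k)|=\sum_{k\ge1}\frac{|x_k|\,|P(x_k)|}{|x_k-a_i|}\le\frac{\sqrt\Delta}{\varepsilon}.
\]
Together, these estimates give
\[
(2\delta)^{q+1}\le|T(a_i)|\le\varepsilon^{-1}\sqrt\Delta+BK<(\varepsilon^{-1}+B)\,U=(2\delta)^{q+1},
\]
a contradiction.

\medskip
\noindent\textbf{Step 2}: (The variance controls the other weights) Choose $k_i$ with $|x_{k_i}-a_i|\le\varepsilon$ for $i=1,\dots,q$. These indices are distinct because $\varepsilon<\delta$. Let $y$ be the corresponding copy of the target. Since $\|x\|=\|y\|=1$ and $\sum_i|a_i|\le\sqrt q$,
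\[
\|x-y\|^2=2-2\sum_{i=1}^qa_ix_{k_i}=2\sum_{i=1}^qa_i(a_i-x_{k_i})\le2\varepsilon\sqrt q=\delta^2 .
\]
Thus $|x_k-y_k|\le\delta$ for every $k$, so $y_k$ is a point of $Z$ nearest to $x_k$. Lemma~\ref{lem:basic} now gives
\[
\dW(F,F_\infty)^2\le\sum_{k\ge1}(x_k-y_k)^2\le\delta^{-2q}\sum_{k\ge1}P(x_k)^2=\delta^{-2q}\Delta . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
We follow \cite[Theorem 2.1]{AAPS19}. For $m\in\{0,1,2,\dots\}^q$ put $S(m)=(\sum_im_ia_i^2)^{1/2}$. By independence over $\mathbb{Q}$, $S(m)=1$ only for $m=(1,\dots,1)$. Since $S(0)=0$ and only finitely many $m$ have $S(m)\le2$,
\[
\eta:=\inf_{m\ne(1,\dots,1)}|S(m)-1|\in(0,1].
\]
Let $z_k$ be a point of $Z$ nearest to $x_k$. By Lemma~\ref{lem:basic}(ii), $\|x-z\|\le\delta^{-q}\sqrt\Delta$. So $z\in\ell^2$ takes each value $a_i$ a finite number $m_i$ of times, and $|S(m)-1|=\big|\|z\|-\|x\|\big|\le\delta^{-q}\sqrt\Delta$.

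If $\delta^{-q}\sqrt\Delta<\eta$, then $z$ is a copy of the target, and $\dW(F,F_\infty)\le\delta^{-q}\sqrt\Delta$. Otherwise $\dW(F,F_\infty)\le2\le2\eta^{-1}\delta^{-q}\sqrt\Delta$. The theorem follows with $C'=2\eta^{-1}\delta^{-q}$.
\end{proof}

\end{document}
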